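\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Supercritical pure Neumann problems without symmetry]{Infinitely many solutions to a slightly supercritical pure Neumann problem in every convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $n\geq5$ we find $\eps_0>0$, depending only on $n$, such that the pure Neumann Lane--Emden problem has infinitely many classical solutions in every smooth bounded convex domain of $\R^n$, for every exponent between $\frac{n+2}{n-2}$ and $\frac{n+2}{n-2}+\eps_0$. No symmetry and no nondegeneracy of the domain is assumed. The result also covers all domains with disconnected boundary and all domains with a nondegenerate orthogonal chord. The solutions are chains of arbitrarily many positive bubbles stretched across the domain, on top of a small background which takes care of the zero-average condition.
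\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a smooth bounded domain, let $p:=\frac{n+2}{n-2}$, and consider
\begin{equation}\label{P}
-\Delta u=|u|^{q-1}u\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega .
\end{equation}
Every solution satisfies $\int_\Omega|u|^{q-1}u=0$, so nontrivial solutions change sign. Variational methods apply for $q\le p$; see \cite{CK,ST}. The first solutions with $q>p$ were found by Pistoia, Salda\~na and Tavares \cite{PST}. They proved that, if $\Omega$ is a ball, $n\ge4$ and $q=p+\eps$ with $\eps$ small, then \eqref{P} has a weak solution made of two opposite bubbles at antipodal boundary points. Guo and Peng \cite{GP} extended this to Lane--Emden systems. In both papers the zero-average condition is met by working with odd functions, and domains without symmetries are left as an open question in \cite{PST}.

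In constructions of this type the number of bubbles is fixed first, and $\eps$ is then taken small in terms of this number and of the domain. This suggests three questions. Can the symmetry be removed? Are there infinitely many solutions for one fixed supercritical exponent? Is there a range of supercritical exponents which does not depend on the domain? We give a positive answer to all three at once, for $n\ge5$ and a class of domains containing all the convex ones.

To state the result we need some terminology. A \emph{chord} is a pair $P=(P_-,P_+)$ of distinct points of $\partial\Omega$ such that the open segment joining them lies in $\Omega$ and is transversal to $\partial\Omega$ at both ends. Chords form an open subset of $\partial\Omega\times\partial\Omega$. The critical points of the length $L(P):=|P_+-P_-|$ are the chords orthogonal to $\partial\Omega$ at both ends. A nonempty compact set $\cK$ of chords is called \emph{stable} if $L$ is equal to a constant $L_*$ on $\cK$ and one of the following holds:
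\begin{enumerate}
\item[(a)] $L<L_*$ in $\mathcal O\setminus\cK$, for some neighborhood $\mathcal O$ of $\cK$;
\item[(b)] $L>L_*$ in $\mathcal O\setminus\cK$, for some neighborhood $\mathcal O$ of $\cK$;
\item[(c)] $\cK$ is a single nondegenerate critical point of $L$.
\end{enumerate}

\begin{thm}\label{main}
For every $n\geq5$ there is $\eps_0=\eps_0(n)>0$ with the following property. Let $\Omega\subset\R^n$ be a smooth bounded domain with a stable set of chords $\cK$, and let $p<q<p+\eps_0$. Then, for every sufficiently large integer $k$, problem \eqref{P} has a solution $u_k\in C^2(\overline\Omega)$, and
\[
\int_\Omega|\nabla u_k|^2\to\infty\qquad\text{as }k\to\infty .
\]
Moreover, there are chords $S_k\in\cK$ such that, for each $d>0$, $u_k\to0$ uniformly in the set of points at distance at least $d$ from the segment $S_k$.
\end{thm}

The solution $u_k$ consists of $k$ positive bubbles. Their spacing is close to $L_*/k$ and their width is of order $(q-p)^{1/(n-2)}L_*/k$; see \eqref{chain}, \eqref{ansatz} and Proposition \ref{red}.

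\begin{cor}\label{convex}
Let $n\geq5$ and $p<q<p+\eps_0(n)$. Then \eqref{P} has infinitely many classical solutions in every smooth bounded convex domain of $\R^n$, and in every smooth bounded domain whose boundary is disconnected.
\end{cor}

For $n\geq5$ this strengthens the existence theorem of \cite{PST} in four respects: there is no symmetry assumption, each fixed exponent carries infinitely many solutions, the range of exponents is the same for all domains, and the solutions are classical. It does not cover the dimension $n=4$, which is included in \cite{PST}.

The mechanism is as follows. In the supercritical regime a bubble gains energy when it widens, and it loses energy through its attraction to bubbles of the same sign. In a periodic chain these two effects balance at a scale which is a fixed fraction of the spacing. By scale invariance the spacing can then be made arbitrarily small while $q$ stays fixed. The chain is under tension, and its ends are held by their mirror images across $\partial\Omega$, so it behaves like a string with sliding ends. Its total charge is compensated by the mean value of $u$, which we treat as one more unknown.

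We rely on several earlier ideas. Reductions in weighted $L^\infty$ norms for slightly supercritical problems go back to del Pino, Felmer and Musso \cite{DFM}; see \cite{DMP,RW} for Neumann problems with a linear term. The use of the number of bubbles as the large parameter is due to Wei and Yan \cite{WY}. It was applied to critical Neumann problems with a linear term in symmetric domains in \cite{WWY,Wu}. Estimates which are uniform in the number of bubbles on a lattice appear in Li, Wei and Xu \cite{LWX}. Chains of exponentially localized spikes along segments orthogonal to the boundary were built by Ao, Musso and Wei \cite{AMW} for a subcritical singularly perturbed equation.

The main difficulty here is that the reduced problem has $k(n+1)+1$ unknowns and no symmetry, while the error in its expansion does not tend to zero as $k\to\infty$. We deal with this in two ways. We use the differences between consecutive centers as unknowns, because in these variables the problem is uniformly nondegenerate in the supremum norm. We control the large-scale shape of the chain by moving whole pieces of it by similarities, because along these motions the sign of the derivative of the energy can be determined without any error in $\eps$. The second device is what makes $\eps_0$ independent of $\Omega$.

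Section \ref{s2} describes the chains and the Ansatz, and Section \ref{s3} contains the reduction. In Section \ref{s4} we expand the derivatives of the reduced functional, and in Section \ref{s5} we find a critical point. Section \ref{s6} lists what remains open. Two appendices contain the estimates for the Green operator and for a model chain.

\section{Preliminaries and the Ansatz}\label{s2}

Throughout, $n\ge5$, $q=p+\eps$, $a:=\frac{n-2}2$, $f(u):=|u|^{q-1}u$ and $F(u):=|u|^{q+1}/(q+1)$. Let
\[
U(x):=\alpha_n(1+|x|^2)^{-a},\qquad \alpha_n:=[n(n-2)]^{a/2},
\]
so that $-\Delta U=U^p$. By \cite{BE}, the solutions of $-\Delta\psi=pU^{p-1}\psi$ in $\mathcal D^{1,2}(\R^n)$ are spanned by $\psi_0:=aU+x\cdot\nabla U$ and $\psi_l:=\partial_lU$, $1\le l\le n$. Put
\[
\mathfrak A:=\int_{\R^n}U^{p+1},\qquad \mathfrak B:=\int_{\R^n}U^p,\qquad \zeta:=\sum_{d\ge1}d^{2-n},
\]
and define $\kappa$ and $\delta$ by
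\begin{equation}\label{delta}
\kappa=\alpha_n\mathfrak B\,\delta^{n-2},\qquad 2\zeta\kappa=\tfrac{n-2}{2n}\,\mathfrak A\,\eps .
\end{equation}
In particular $\delta^\eps\to1$ as $\eps\to0$. We also fix $\mu:=\frac n2+\frac18$ and $\gamma:=\frac1{4(n-2)}$. Since $n\ge5$, for small $\eps$ we have
\begin{equation}\label{exp}
2<\mu<n-2-\gamma,\qquad (\mu-1)(p-1)=2+2\gamma,\qquad q\big(\mu-1+\tfrac\gamma2\big)<n-1 .
\end{equation}

The construction involves two more small numbers $\eta,\theta\in(0,\frac1{100})$, which will depend only on $n$. We use the following conventions.
\begin{itemize}
\item Positive constants $c,C$ depend only on $n$. Constants $C'$ may depend on everything except $k$.
\item A quantity is $o_k(1)$ if it tends to zero as $k\to\infty$ with all the other data fixed.
\item A quantity is $o(1)$ if it can be made arbitrarily small by taking first $\eps$ and $\theta$ below a threshold \emph{independent of $\Omega$}, and then $k$ large in terms of all the other data.
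\end{itemize}
All statements are meant for $\eps,\theta$ small and $k$ large in this sense. They are uniform over the set $\cN$ defined below.

\subsection{The chains}
After a dilation, $L_*=1$. Every neighborhood of $\cK$ contains a compact set $M$ of chords, with a closed set $M^-\subset\partial M$ and a smooth vector field $V$, such that
\begin{equation}\label{M}
\begin{gathered}
dL(V)<0\text{ on }\partial M,\qquad H_*(M,M^-;\Z_2)\ne0,\\
V\text{ points strictly outwards across }M^-\text{ and strictly inwards across the rest of }\partial M .
\end{gathered}
\end{equation}
In case (a), take a local superlevel set of $L$ at a regular value, $M^-=\partial M$ and $V=-\nabla L$. In case (b), take a local sublevel set, $M^-=\emptyset$ and $V=-\nabla L$. In case (c), use Morse coordinates in which $L=1+|y^+|^2-|y^-|^2$. Take $M=\{|y^+|\le h,\ |y^-|\le h\}$, $M^-=M\cap\{|y^-|=h\}$ and $V=(-y^+,y^-)$.

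We choose $M$ so close to $\cK$ that every $P\in M$ satisfies $|L(P)-1|\le\theta$ and makes angles at most $\theta$ with the normals at its ends.

We solve the equation in $\Omega_k:=k\Omega$. Given $P\in M$, write $L=L(P)$ and use Euclidean coordinates $x=(x_1,x')$ in which $kP_-=0$ and $kP_+=(kL,0)$. A \emph{chain} is given by centers and scales
\begin{equation}\label{chain}
\xi_i=L\big(i-\tfrac12+s_i,\ v_i\big),\qquad \delta_i=L\delta e^{\sigma_i/a},\qquad i=1,\dots,k,
\end{equation}
where $s_i,\sigma_i\in\R$, $v_i\in\R^{n-1}$ and $v_1=v_k=0$. We extend these sequences to $i\in\Z$ with period $2k$ by
\[
s_{1-i}=-s_i,\qquad v_{1-i}=v_i,\qquad \sigma_{1-i}=\sigma_i .
\]
Geometrically, the chain is reflected repeatedly across the planes $x_1=0$ and $x_1=kL$. The unknowns are
\[
z=(\sigma,t,\tau),\qquad t_i:=s_{i+1}-s_i,\qquad \tau_i:=v_{i+1}-v_i .
\]
They determine $s$ and $v$, and they range over the space $\cZ$ of $2k$-periodic sequences with
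\begin{equation}\label{Z}
\sigma_{1-i}=\sigma_i,\qquad t_{-i}=t_i,\qquad \tau_{-i}=-\tau_i,\qquad \sum_{i=1}^{2k}t_i=0,\qquad\sum_{i=1}^{k-1}\tau_i=0 .
\end{equation}
We write $|z|_\infty:=\max_i\max\{|\sigma_i|,|t_i|,|\tau_i|\}$, and $|z|_1$ for the $\ell^1$ norm over one period. The line through $\xi_1$ and $\xi_k$ determines $P$ locally. Hence $(P,z)\mapsto(\xi_i,\delta_i)_{i=1}^k$ is a local diffeomorphism.

Choose $\rho\in(0,1)$, depending on $\Omega$, so small that for all $P\in M$
\[
D:=\{|x'|<b(x_1)\}\subset\Omega_k,\qquad\text{where }b(x_1):=\min\{x_1,\ kL-x_1,\ 10\rho k\}.
\]
Fix an integer $N\geq1/\rho$ and indices $1=i_0<i_1<\dots<i_N=k$ with gaps between $k/(2N)$ and $2k/N$. Let
\[
\bar\tau_j:=\frac{v_{i_j}-v_{i_{j-1}}}{i_j-i_{j-1}},\qquad j=1,\dots,N,
\]
be the large-scale slopes of the chain. The last unknown is the mean value $m$ of the solution. The configuration space is
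\[
\cN:=\big\{(P,z,m):\ P\in M,\ |z|_\infty\le\eta,\ \max_j|\bar\tau_j|\le\rho,\ |m|\le m_k\big\},\qquad m_k:=k^{1-\mu-\gamma/2}.
\]

In $\cN$ we have $|v_i|\le\min\{\eta(i-1),\eta(k-i),2\rho k\}$ for $1\le i\le k$. So the centers lie in $\{|x'|\le b/4\}$, on a Lipschitz graph over the $x_1$ axis. Set
\[
r(x):=\min_{1\le i\le k}|x-\xi_i|,\qquad B_i:=B_{1/10}(\xi_i).
\]
Fix a Lipschitz cutoff $\chi_D$ with $|\nabla\chi_D|\le C/b$, equal to $1$ in $\{|x'|\le b/2,\ b\geq\frac14\}$ and supported in $\{|x'|\le 3b/4,\ b\ge\frac18\}$. It equals $1$ on each ball $B_{1/5}(\xi_i)$. Where $\chi_D\ne1$ we have $1+r\geq c\min\{|x-kP_-|,|x-kP_+|,\rho k\}$. Since $2\mu>n$, it follows that, for $h\in[0,kL]$,
\begin{equation}\label{tails}
\int_{\{|x_1-h|\le1\}}(1+r)^{1-2\mu}\le C,\qquad \int_{\Omega_k\cap\{\chi_D\neq1\}}(1+r)^{-2\mu}\le C+C'k^{n-2\mu}\le C .
\end{equation}

\subsection{The Ansatz}
For a bounded function $h$, let $Gh$ be the solution of
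\[
-\Delta Gh=h-\frac1{|\Omega_k|}\int_{\Omega_k}h\ \text{ in }\Omega_k,\qquad\partial_\nu Gh=0\ \text{ on }\partial\Omega_k,\qquad\int_{\Omega_k}Gh=0 .
\]
We use the weights and norms
\begin{gather*}
w_*:=\delta^a(\delta+r)^{-\mu}(1+r),\qquad w_{**}:=\delta^a(\delta+r)^{-\mu-2}(1+r)^{1-\gamma},\\
\|\phi\|_*:=\sup_{\Omega_k}\frac{|\phi|+(\delta+r)|\nabla\phi|}{w_*},\qquad \|h\|_{**}:=\sup_{\Omega_k}\frac{|h|}{w_{**}} .
\end{gather*}
Note that $m_k=o_k(1)w_*$. With $U_i(x):=\delta_i^{-a}U((x-\xi_i)/\delta_i)$, we look for a solution of the form
\begin{equation}\label{ansatz}
u=W+\phi,\qquad W:=m+G\Big[\sum_{i=1}^k\mathbf 1_{B_i}U_i^p\Big].
\end{equation}
Between the bubbles, $W$ is described by the potential of the reflected chain,
\[
\cV(x):=\alpha_n\sum_{j\in\Z}(\delta_j/\delta)^a|x-\xi_j|^{2-n}.
\]
The next two lemmas are proved in Appendix \ref{sA}.

\begin{lemma}\label{green}
We have $\|Gh\|_*\le C\|h\|_{**}$ and $|Gh|\le C'\|h\|_{**}(1+r)^{1-\mu-\gamma}$.
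\end{lemma}

\begin{lemma}\label{W}
The following estimates hold:
\begin{align}
|W|+(\delta+r)|\nabla W|&\le C\delta^a(\delta+r)^{2-n}(1+r)+o_k(1)w_*&&\text{in }\Omega_k,\label{W1}\\
|W-U_i|+|\nabla(W-U_i)|&\le C\delta^a&&\text{in }B_{1/5}(\xi_i),\label{W2}\\
|W-\delta^a\cV|+(1+r)|\nabla(W-\delta^a\cV)|&\le o(1)\,\delta^a(1+r)^{1-\mu}&&\text{in }D\setminus\textstyle\bigcup_iB_i.\label{W3}
\end{align}
\end{lemma}

Let $u=W+\phi$ with $\|\phi\|_*\le1$. By \eqref{W1}, $|u|\le C\delta^a(\delta+r)^{2-n}$ where $r\le1$, and
\begin{equation}\label{outer}
|u|+(1+r)|\nabla u|\le C\delta^a(1+r)^{1-\mu}\qquad\text{where }r\geq\tfrac1{10}.
\end{equation}
In particular $|u|^\eps\le C$. Using the identity in \eqref{exp} we get
\begin{equation}\label{pot}
|u|^{q-1}w_*\le C\,\frac{\delta^2}{(\delta+\min\{r,1\})^2}\,w_{**}.
\end{equation}

\section{Reduction to a finite dimensional problem}\label{s3}

Fix $Z_0,\dots,Z_n\in C_c^\infty(B_1(0))$ such that $Z_0$ is radial, $Z_l$ is $x_l$ times one and the same radial function for $l\geq1$, and
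\[
\int Z_l=\int Z_lU=0,\qquad\int Z_l\psi_{l'}=\delta_{ll'}\qquad(0\le l,l'\le n).
\]
This is possible because $1$, $U$ and $\psi_0$ are linearly independent in $B_1(0)$. Put $Z_{i,l}(x):=Z_l((x-\xi_i)/\delta_i)$. For $\lambda\in\R^{k(n+1)}$ let
\[
\Lambda:=\delta^{a-\mu-2}\sum_{i,l}\lambda_{i,l}Z_{i,l},\qquad\text{so that }\|\Lambda\|_{**}\le C|\lambda|_\infty .
\]

\begin{prop}\label{red}
For each $(P,z,m)\in\cN$ there is a unique pair $(\phi,\lambda)$ with $\|\phi\|_*+|\lambda|_\infty\le1$ such that $u=W+\phi$ solves
\begin{equation}\label{proj}
u=m+G[f(u)+\Lambda],\qquad\int uZ_{i,l}=0\quad\text{for all }i,l .
\end{equation}
It satisfies $\|\phi\|_*+|\lambda|_\infty=o(1)$. Moreover $u\in C^2(\overline\Omega_k)$, and $u$ is a $C^1$ function of $(P,z,m)$ near $\cN$, with values in $C^1(\overline\Omega_k)$.
\end{prop}

\begin{proof}
\emph{Step 1. The linear part.} Consider the operator
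\[
\mathcal L(\phi,\lambda):=\Big(\phi-G[f'(W)\phi+\Lambda],\ \Big(\delta^{\mu-a-n}\int\phi Z_{i,l}\Big)_{i,l}\Big)
\]
on $C^1(\overline\Omega_k)\times\R^{k(n+1)}$, with the norm $\|\phi\|_*+|\lambda|_\infty$. It is a compact perturbation of the identity. We claim that it is invertible and that $\|\mathcal L^{-1}\|\le C$.

If not, there are sequences of domains, of configurations and of unit vectors $(\phi,\lambda)$ with $\eps\to0$ and $\mathcal L(\phi,\lambda)\to0$, along which $k$ is so large that the estimates of Section \ref{s2} hold. For any choice of indices $i$, set $\tilde\phi(y):=\delta^{\mu-a}\phi(\xi_i+\delta_iy)$. By \eqref{W2} and elliptic estimates, a subsequence converges in $C^1_{loc}(\R^n)$ to a solution of
\[
-\Delta\tilde\phi=pU^{p-1}\tilde\phi+\sum_l\tilde\lambda_lZ_l,\qquad\int\tilde\phi Z_l=0,\qquad|\tilde\phi|+(1+|y|)|\nabla\tilde\phi|\le C(1+|y|)^{-\mu}.
\]
Here $\tilde\lambda_l$ is the limit of $(\delta_i/\delta)^2\lambda_{i,l}$. Testing with $\psi_l$ gives $\tilde\lambda_l=0$. Since $\mu>a$, we have $\tilde\phi\in\mathcal D^{1,2}(\R^n)$, so $\tilde\phi$ is a combination of the $\psi_l$. The orthogonality conditions then give $\tilde\phi=0$.

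The indices were arbitrary. Hence $|\lambda|_\infty\to0$, and $\phi/w_*\to0$ uniformly in $\{r\le R\delta\}$ for each $R$. By \eqref{pot}, $\|f'(W)\phi\|_{**}\to0$. Lemma \ref{green} now gives $\|\phi\|_*\to0$, a contradiction.

\emph{Step 2. The zero order term.} We show that
\[
\Big\|f(W)-\sum_i\mathbf 1_{B_i}U_i^p\Big\|_{**}\le C\delta^2 .
\]
Outside the balls $B_i$ this follows from \eqref{outer} and \eqref{pot}. In $B_i$, by \eqref{W2} and $\mu>2$,
\[
|f(W)-f(U_i)|\le C\delta^{a+2}(\delta+r)^{-4}\le C\delta^2w_{**},\qquad
|U_i^q-U_i^p|\le C\eps|\log\delta|\,U_i^p\le C\delta^\mu|\log\delta|\,w_{**}.
\]
Also, \eqref{W2} and $\int U_iZ_{i,l}=0$ give $\delta^{\mu-a-n}|\int WZ_{i,l}|\le C\delta^\mu$.

\emph{Step 3. The nonlinear part.} If $\|\phi\|_*\le1$, then
\[
|f'(W+\phi)-f'(W)|\,w_*\le o(1)\,w_{**}.
\]
Indeed, where $r\geq R\delta$ the left side is at most $C(R^{-2}+\delta^2)w_{**}$, by \eqref{pot}. Where $r\le R\delta$, both $W$ and $W+\phi$ are equal to $U_i(1+O(\delta^{n-2-\mu}))$, with a constant depending only on $n$ and $R$.

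Therefore, after applying $\mathcal L^{-1}$, problem \eqref{proj} becomes a fixed point problem for a contraction of the unit ball, with Lipschitz constant $o(1)$, which moves the origin by $o(1)$. This gives existence, uniqueness and the estimate. The linearization at the solution is invertible, so the implicit function theorem gives the $C^1$ dependence. Schauder theory gives $u\in C^2(\overline\Omega_k)$.
\end{proof}

\section{Expansion of the reduced functional}\label{sec4}\label{s4}

Let $u$ be given by Proposition \ref{red}, and define
\[
E(u):=\int_{\Omega_k}\Big(\frac12|\nabla u|^2-F(u)\Big),\qquad\Phi(P,z,m):=E(u),\qquad\bar f:=\frac1{|\Omega_k|}\int_{\Omega_k}f(u).
\]
Since $\int\Lambda=0$, equation \eqref{proj} says that $u$ has mean value $m$ and that
\begin{equation}\label{EL}
-\Delta u-f(u)=\Lambda-\bar f\ \text{ in }\Omega_k,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega_k .
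\end{equation}

\subsection{The mean value}

\begin{lemma}\label{mean}
We have $\partial_m\Phi=-\int_{\Omega_k}f(u)$ and $|\bar f|\le C'k^{-\mu-1}$. Moreover, $\pm\partial_m\Phi<0$ when $m=\pm m_k$.
\end{lemma}

\begin{proof}
The function $\partial_mu$ has mean value $1$ and is orthogonal to all the $Z_{i,l}$. So the formula for $\partial_m\Phi$ follows from \eqref{EL}.

By \eqref{outer} and \eqref{pot}, $\|f(u)+\Lambda\|_{**}\le C'$. Lemma \ref{green} then gives $|u-m|\le C'(1+r)^{1-\mu-\gamma}$. By the last inequality in \eqref{exp},
\[
\int_{\Omega_k}|u-m|^q\le C'\big(k+k^{n-q(\mu-1+\gamma)}\big)\log k=o_k(1)\,k^nm_k^q .
\]
Hence $\bar f=f(m)+o_k(1)m_k^q$. This gives the sign. It also gives the bound, because $p(\mu-1)>\mu+1$.
\end{proof}

\subsection{Variations of the chain}
We use the stress tensor
\[
T:=\big(\tfrac12|\nabla u|^2-F(u)\big)I-\nabla u\otimes\nabla u,\qquad \operatorname{div}T=(-\Delta u-f(u))\nabla u .
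\]
An \emph{infinitesimal similarity of rate $\beta$} is an affine vector field whose linear part is $\beta I$ plus a skew-symmetric matrix. Dots denote derivatives along a variation of the configuration with $m$ fixed. We set
\[
\hat\eps:=a-\frac n{q+1}=\frac{(n-2)^2}{4n}\,\eps\,(1+O(\eps)).
\]

\begin{lemma}\label{var}
Let $Y$ be a Lipschitz vector field tangent to $\partial\Omega_k$. Suppose that in each $B_i$ it is an infinitesimal similarity of rate $\dot\delta_i/\delta_i$, with $Y(\xi_i)=\dot\xi_i$. Then
\begin{equation}\label{var1}
\dot\Phi=\int_{\Omega_k}T:DY+o_k(1)\,k^{-1}\|Y\|_\infty .
\end{equation}
If $\beta$ is a Lipschitz function which is constant in each $B_i$, then
\begin{equation}\label{var2}
\int_{\Omega_k}\beta\tr T=\hat\eps\int_{\Omega_k}\beta|u|^{q+1}-a\int_{\Omega_k}u\nabla u\cdot\nabla\beta+o_k(1)\|\beta\|_\infty .
\end{equation}
Finally, at a critical point of $\Phi$ we have $\Lambda=0$ and $\bar f=0$.
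\end{lemma}

\begin{proof}
The constraints $\int uZ_{i,l}=0$, $0\le l\le n$, are preserved when $u$, $\xi_i$ and $\delta_i$ are transformed by the same similarity. Differentiating them gives $\int(\dot u+Y\cdot\nabla u)Z_{i,l}=0$. Since also $\int\dot u=0$, \eqref{EL} yields
\begin{equation}\label{var3}
\dot\Phi=\int\Lambda\dot u=-\int\Lambda\,Y\cdot\nabla u=\int T:DY-\bar f\int Y\cdot\nabla u .
\end{equation}
There is no boundary term, because $Y\cdot\nu=\partial_\nu u=0$. By \eqref{outer} and Lemma \ref{mean},
\[
|\bar f|\int_{\Omega_k}\big(|u|+k|\nabla u|\big)\le C'k^{n-2\mu}\log k=o_k(1).
\]
This proves \eqref{var1}. To get \eqref{var2}, test \eqref{EL} with $\beta u$, and use $\int\Lambda\beta u=0$ and $\tr T=a|\nabla u|^2-nF(u)$.

At a critical point, $\bar f=0$ by Lemma \ref{mean}. Also, by \eqref{var3}, $\sum_l\lambda_{i,l}\int Z_{i,l}\,Y\cdot\nabla u=0$ for $Y=x-\xi_i$ and for all constant fields $Y$. The function $\delta_i^au(\xi_i+\delta_i\,\cdot)$ is $o(1)$-close to $U$ in $C^1(B_1(0))$. So, after rescaling, the matrix of this linear system is $I+o(1)$. Thus $\lambda=0$.
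\end{proof}

\subsection{The small-scale variables}
We compare $\Phi$ with the model energy
\begin{equation}\label{Psi}
\Psi(z):=\frac12\sum_{i=1}^{2k}\Big(2\zeta\sigma_i-\sum_{d\geq1}e^{\sigma_i+\sigma_{i+d}}\Big|\frac{\xi_{i+d}-\xi_i}L\Big|^{2-n}\Big).
\end{equation}

\begin{prop}\label{inner}
For every $\dot z\in\cZ$ we have $|D_z\Phi[\dot z]-\kappa\,D\Psi(z)[\dot z]|\le o(1)\,\kappa\,|\dot z|_1$.
\end{prop}

\begin{proof}
Decompose $\dot s$ and the components of $\dot v$ along their level sets. This writes $\dot z$ as a linear combination, with total weight at most $C|\dot z|_1$, of two kinds of elementary variations:
\begin{itemize}
\item the translation of a block $\{\xi_h:\ i\le h\le j\}$ by a unit vector $\mathbf e$;
\item the variation of a single $\sigma_i$.
\end{itemize}
So it suffices to prove $\dot\Phi=\kappa\dot\Psi+o(1)\kappa$ for each of these.

Let $T_0:=\frac12|\nabla\cV|^2I-\nabla\cV\otimes\nabla\cV$. By \eqref{W3}, \eqref{outer} and $\|\phi\|_*=o(1)$,
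\begin{equation}\label{TT0}
|T-\delta^{n-2}T_0|\le o(1)\,\delta^{n-2}(1+r)^{-2\mu}\qquad\text{in }D\setminus\textstyle\bigcup_iB_i .
\end{equation}
Here we used that $F(u)\le C\delta^n(1+r)^{-2\mu}$ in this set. The function $\cV$ is the Newtonian potential of the point charges $Q_h:=\mathfrak B(\delta_h/\delta)^a$ placed at $\xi_h$. Let $\cV_h$ denote $\cV$ with the $h$-th term removed.

\emph{Translation of a block.} Take $Y=\chi_D(x)\chi(x_1)\mathbf e$. Here $\chi$ equals $1$ on the balls $B_h$ of the block, vanishes on the other balls, and has at most two transitions, each of length at most $1$ and slope at most $C$. By \eqref{tails}, $\int|DY|(1+r)^{-2\mu}\le C$, whatever the length of the block. Hence \eqref{var1} and \eqref{TT0} give
\[
\dot\Phi=\delta^{n-2}\int T_0:DY+o(1)\kappa .
\]
The tensor $T_0$ is divergence free away from the charges. Evaluating its flux through small spheres, we find
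\[
\int T_0:DY=-\sum_{h=i}^jQ_h\,\mathbf e\cdot\nabla\cV_h(\xi_h)=\alpha_n\mathfrak B\,\dot\Psi .
\]
In the last equality, the factor $\frac12$ in \eqref{Psi} is cancelled because each center moves together with its mirror image. The claim follows from \eqref{delta}.

\emph{Variation of one scale.} Take $Y=\beta(x)(x-\xi_i)$, where $\beta=1$ in $B_i$ and $\beta$ is supported in $B_{1/5}(\xi_i)$. This corresponds to $\dot\sigma_i=a$. By \eqref{var1} and \eqref{var2},
\[
a\,\partial_{\sigma_i}\Phi=\hat\eps\int\beta|u|^{q+1}+\int\big[T(\nabla\beta,x-\xi_i)-a\,u\nabla u\cdot\nabla\beta\big]+o_k(1).
\]
The first integral is $\mathfrak A+o(1)$, by dominated convergence after rescaling. In the second one we may replace $(u,T)$ by $(\delta^a\cV,\delta^{n-2}T_0)$, with an error $o(1)\kappa$. The vector field $T_0(x-\xi_i)-a\cV\nabla\cV$ is divergence free in the punctured ball. Its flux through small spheres gives
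\[
\int\big[T_0(\nabla\beta,x-\xi_i)-a\cV\nabla\cV\cdot\nabla\beta\big]=-a\,Q_i\cV_i(\xi_i).
\]
By \eqref{delta} we conclude that
\[
\partial_{\sigma_i}\Phi=\kappa\Big(2\zeta-\sum_{j\ne i}e^{\sigma_i+\sigma_j}\Big|\frac{\xi_j-\xi_i}L\Big|^{2-n}+o(1)\Big)=\kappa\big(\partial_{\sigma_i}\Psi+o(1)\big).\qedhere
\]
\end{proof}

The function $\Psi$ has a saddle at $z=0$, which is nondegenerate uniformly in $k$. The precise statement, proved in Appendix \ref{sB}, is the following.

\begin{lemma}\label{model}
There is an inner product $\cH$ on $\cZ$ with these two properties.
\begin{enumerate}
\item If $y\in\cZ$ and $|\cH(y,\dot z)|\le|\dot z|_1$ for all $\dot z\in\cZ$, then $|y|_\infty\le C$.
\item For $|z|_\infty\le\frac1{100}$, the $\cH$-gradient of $\Psi$ at $z$ is $(-\sigma,-t,\tau)+O(|z|_\infty^2)$ in the norm $|\cdot|_\infty$, with a constant depending only on $n$.
\end{enumerate}
\end{lemma}

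Let $X_0$ be $-\kappa^{-1}$ times the $\cH$-gradient of $\Phi$ in $z$. We regard it as a vector field on $\cN$ which fixes $P$ and $m$. Proposition \ref{inner} and Lemma \ref{model} give
\begin{equation}\label{X0}
d\Phi(X_0)\le0,\qquad|X_0-(\sigma,t,-\tau)|_\infty\le C\eta^2+o(1).
\end{equation}

\subsection{The large-scale variables}
The error in \eqref{X0} does not vanish as $k\to\infty$, so it gives no information on $P$ or on slopes as small as $\rho$. For these we use two further vector fields on $\cN$. Both fix $m$.

\emph{The field $X_1$ straightens the chain.} Give the center $\xi_{i_j}$ the velocity $(0,-Lv_{i_j}/\rho)$. Let $\mathbf d_j:=\xi_{i_j}-\xi_{i_{j-1}}$, and let $Y_j$ be the infinitesimal similarity which takes the prescribed values at $\xi_{i_{j-1}}$ and $\xi_{i_j}$ and has linear part
\[
\beta_jI+\frac{\dot{\mathbf d}_j\otimes\mathbf d_j-\mathbf d_j\otimes\dot{\mathbf d}_j}{|\mathbf d_j|^2},\qquad
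\beta_j:=\frac{\dot{\mathbf d}_j\cdot\mathbf d_j}{|\mathbf d_j|^2}\le-c\,\frac{|\bar\tau_j|^2}\rho .
\]
For $i_{j-1}<i\le i_j$, and for $i=1$ if $j=1$, set $\dot\xi_i=Y_j(\xi_i)$ and $\dot\delta_i=\beta_j\delta_i$. The centers $\xi_1$ and $\xi_k$ do not move, and $|DY_j|\le C$. Hence, along $X_1$,
\begin{equation}\label{X1}
\dot P=0,\qquad|\dot z|_\infty\le C,\qquad\dot{\bar\tau}_j=-\bar\tau_j/\rho .
\end{equation}

\emph{The field $X_2$ moves the ends.} Let $\dot P=V(P)$, and move the whole chain by the infinitesimal similarity which has the velocities $k\dot P_\pm$ at $kP_\pm$. Its skew part is given by the formula above with $\mathbf d=P_+-P_-$, and its rate is $dL(V)/L$. Along $X_2$ the quantities $\sigma_i$, $t_i$, $|\tau_i|$ and $|\bar\tau_j|$ are constant.

\begin{prop}\label{macro}
Let $\chi_2\geq0$ be a continuous function on $M$, equal to $1$ on $\partial M$, whose support is contained in $\{dL(V)<0\}$. For large $k$,
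\[
d\Phi(X_1)<0\ \text{ if }\max_j|\bar\tau_j|\geq\rho/2,\qquad d\Phi(X_2)<0\ \text{ if }P\in\operatorname{supp}\chi_2 .
\]
\end{prop}

\begin{proof}
In both cases the bubbles are divided into groups of at least $k/(2N)$ consecutive elements; for $X_2$ there is only one group. The $j$-th group moves by an infinitesimal similarity $Y_j$ of rate $\beta_j\le0$, and at least one rate is at most $-1/C'$.

Take a partition of unity $\{\omega_j(x_1)\}$ such that $\omega_j=1$ on the balls $B_i$ of the $j$-th group, with transitions in slabs of width at most $1$. Set
\[
\beta:=\sum_j\omega_j\beta_j,\qquad Y:=\chi_D\sum_j\omega_jY_j+(1-\chi_D)Y^\partial .
\]
For $X_1$ we take $Y^\partial=0$. For $X_2$ we take $Y^\partial(x)=k\tilde Y(x/k)$, where $\tilde Y$ is a smooth field on $\overline\Omega$, tangent to $\partial\Omega$, with $\tilde Y(P_\pm)=\dot P_\pm$ and $\|\tilde Y\|_{C^1}\le C'$. Then Lemma \ref{var} applies, and $\|Y\|_\infty\le C'k$.

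In the transition slabs $|Y_j-Y_{j+1}|\le C(1+r)$. On the support of $\omega_j\nabla\chi_D$ we have
\[
|Y_j-Y^\partial|\le C'\big(1+\dist(x,\{kP_\pm\})\big)\le C'b .
\]
Consequently the symmetric part of $DY-\beta I$ is bounded by $C'(1+r)$ in the slabs, is bounded by $C'$ in the rest of $\{\chi_D\ne1\}$, and vanishes elsewhere. In these regions $|T|\le C'(1+r)^{-2\mu}$ and $|u||\nabla u|\le C'(1+r)^{1-2\mu}$. By \eqref{tails}, \eqref{var1} and \eqref{var2},
\[
\dot\Phi\le\int\beta\tr T+C'\le\hat\eps\int\beta|u|^{q+1}+C' .
\]
Now $\beta\le0$ everywhere, $\hat\eps>0$, and $\int_{B_i}|u|^{q+1}\geq\mathfrak A/2$. Hence $\dot\Phi\le-k/C'+C'$, which is negative for large $k$.
\end{proof}

\section{Proof of the main theorem}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be larger than $1$ and than the constants in \eqref{X0} and \eqref{X1}. Fix $\eta=\eta(n)$ such that $4C\eta^{1/2}<1$. Then fix $\theta$ and $\eps_0$, depending only on $n$, such that the previous results hold for $\eps<\eps_0$ and the term $o(1)$ in \eqref{X0} is at most $\eta^2$. Given $\Omega$ and $\eps<\eps_0$, choose $M$, $\rho$ and $N$ as in Section \ref{s2}, and let $k$ be large.

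Let $\chi_1$ be a continuous function of $\max_j|\bar\tau_j|$ with values in $[0,1]$, which vanishes below $\rho/2$ and equals $1$ at $\rho$. Consider the continuous vector field
\[
X:=X_0+\eta^{3/2}\chi_1X_1+\chi_2X_2-(\partial_m\Phi)\,\partial_m .
\]
By \eqref{X0} and Proposition \ref{macro}, $d\Phi(X)\le0$ in $\cN$. We check that $X$ is strictly transversal to each face of $\cN$.
\begin{itemize}
\item Where $|\sigma_i|=\eta$ or $|t_i|=\eta$ it points outwards, and where $|\tau_i|=\eta$ it points inwards. This follows from \eqref{X0} and \eqref{X1}, because $2C\eta^2+C\eta^{3/2}<\eta$.
\item Where $|\bar\tau_j|=\rho$ it points inwards. Indeed, $\bar\tau_j$ is an average of the $\tau_i$, so there
\[
\tfrac d{ds}|\bar\tau_j|\le-\rho+2C\eta^2-\eta^{3/2}<0
\]
along any curve with velocity $X$.
\item Where $|m|=m_k$ it points outwards, by Lemma \ref{mean}.
\item Where $P\in\partial M$ we have $\dot P=V(P)$, and \eqref{M} applies.
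\end{itemize}
The union of the outward faces is
\[
\cN^-:=\cN\cap\Big(\{P\in M^-\}\cup\{|(\sigma,t)|_\infty=\eta\}\cup\{|m|=m_k\}\Big).
\]

We now use Wa\.zewski's argument \cite{Co}. Suppose that $\Phi$ has no critical point in $\cN$. Add to $X$ a small multiple of $-\nabla\Phi$, and approximate the result by a smooth field. We obtain a field with the same behavior on the faces, along which $\Phi$ decreases at a rate bounded away from zero in the compact set $\cN$. Every orbit then reaches $\cN^-$ in bounded time without leaving $\cN$. By transversality, this time depends continuously on the initial point. So $\cN^-$ is a strong deformation retract of $\cN$, and $H_*(\cN,\cN^-;\Z_2)=0$.

On the other hand, shrinking $\tau$ linearly to $0$ shows that $(\cN,\cN^-)$ has the homotopy type of $(M,M^-)\times(\mathbb B,\partial\mathbb B)$, where $\mathbb B$ is the convex body described by $(\sigma,t,m)$. By \eqref{M} and the K\"unneth formula, this pair has nontrivial homology. This is a contradiction.

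Therefore $\Phi$ has a critical point. By Lemma \ref{var} and \eqref{EL}, the corresponding function $u$ solves $-\Delta u=f(u)$ in $\Omega_k$ with $\partial_\nu u=0$. Then $u_k(x):=k^{2/(q-1)}u(kx)$ is a classical solution of \eqref{P}, and
\[
\int_\Omega|\nabla u_k|^2=\int_\Omega|u_k|^{q+1}\geq\frac{\mathfrak A}2\,k^{1+\frac4{q-1}-(n-2)} .
\]
The exponent is $1-O(\eps)$, which is positive if $\eps_0(n)$ is small. So the energies tend to infinity.

Finally, by \eqref{outer}, at distance at least $d$ from the points $\xi_i/k$ we have $|u_k|\le Cd^{1-\mu}k^{\frac2{q-1}+1-\mu}$. This tends to zero, because $\frac2{q-1}<a<\mu-1$. The points $\xi_i/k$ lie within $3\rho$ of the chord $P\in M$. Since $M$ can be taken arbitrarily close to $\cK$ and $\rho$ arbitrarily small, a diagonal argument gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
If $\Omega$ is convex, the pairs of points realizing its diameter are chords, and they form a stable set of type (a).

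If $\partial\Omega$ is disconnected, consider the shortest segments joining two different components of $\partial\Omega$. They are orthogonal to $\partial\Omega$ at their ends and do not meet it elsewhere. They lie in $\Omega$, because each component of $\R^n\setminus\overline\Omega$ has connected boundary. So they form a stable set of type (b).
\end{proof}

\section{Open problems}\label{s6}
The natural complete statement would be the existence of infinitely many classical solutions in every smooth bounded domain, for all $n\geq3$ and all $q>p$. Theorem \ref{main} falls short of it in three ways.
\begin{enumerate}
\item[$(i)$] It requires a stable set of chords. In a general domain one could try to place the chain along a closed geodesic of $\partial\Omega$, but self-intersections of the geodesic are not covered by our estimates.
\item[$(ii)$] It requires $n\geq5$. The potential of a line of bubbles decays like $r^{3-n}$, and in lower dimensions no exponent $\mu$ satisfies the inequalities we need.
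\item[$(iii)$] The number $\eps_0(n)$ is not explicit. We do not settle the question, raised in \cite{PST}, of whether the ball has a solution for every $q>p$.
\end{enumerate}

\appendix

\section{Estimates for the Green operator}\label{sA}

The Neumann Green function $G_\Omega$ with zero mean satisfies
\[
|G_\Omega(x,y)|+|x-y||\nabla_xG_\Omega(x,y)|\le C'|x-y|^{2-n};
\]
see \cite[Appendix A]{DRW}. The gradient bound follows from the bound on $G_\Omega$ by local elliptic estimates. Rescale by the factor $|x-y|^{-1}$ and let $|x-y|\to0$. By the Liouville theorem, the limits are the fundamental solution $\Gamma(x-y)=\alpha_n\mathfrak B^{-1}|x-y|^{2-n}$, or the Neumann function $\Gamma(x-y)+\Gamma(x-y^*)$ of a half-space. Hence, for small $|x-y|$, the constant $C'$ can be replaced by one depending only on $n$. The kernel $G_k$ of $G$ in $\Omega_k$ therefore satisfies
\begin{equation}\label{Gk}
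|G_k(x,y)|\le C|x-y|^{2-n}+C'k^{2-n},\qquad|\nabla_xG_k(x,y)|\le C|x-y|^{1-n}+C'k^{1-n}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{green}]
For $1\le s\le R$, the set $\{r\le s\}$ meets any ball of radius $R$ in measure at most $Cs^{n-1}R$. Since $\mu<n-2-\gamma$, it follows that
\[
\int_{B_R(x)}w_{**}\le C\delta^aR^{n-\mu-2}(1+R)^{1-\gamma}\qquad\text{for all }x\text{ and }R>0 .
\]
In the ball $|y-x|\le\frac12(\delta+r(x))$, $w_{**}(y)$ is comparable to $w_{**}(x)$. Outside it, we sum the last estimate over dyadic annuli. For $j=0,1$ this gives
\[
\int_{\R^n}|x-y|^{2-n-j}w_{**}(y)\,dy\le C\delta^a(\delta+r(x))^{-\mu-j}(1+r(x))^{1-\gamma}.
\]
The terms with $C'$ in \eqref{Gk} contribute at most $C'k^{1-\mu-\gamma-j}$. Since $r\le C'k$ in $\Omega_k$, this is $o_k(1)w_*(\delta+r)^{-j}$, and it is also at most $C'(1+r)^{1-\mu-\gamma-j}$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{W}]
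For $j=0,1$ we have $\int|x-y|^{2-n-j}U_i^p(y)\,dy\le C\delta^a(\delta+|x-\xi_i|)^{2-n-j}$. Summing over $i$ gives the first term in \eqref{W1}. The terms with $C'$ in \eqref{Gk} contribute $C'k^{3-n-j}$. Since $\mu<n-2$, they are absorbed, together with $m$, in $o_k(1)w_*$.

In $B_{1/4}(\xi_i)\subset\Omega_k$ we have $|\Delta(W-U_i)|\le C\delta^a$, and $|W-U_i|\le C\delta^a$ on the boundary of this ball. So \eqref{W2} follows from the maximum principle and interior estimates.

In $D\setminus\bigcup_iB_i$, the function $\delta^a\cV$ also satisfies \eqref{W1}. As $\mu<n-2$, it suffices to prove \eqref{W3} where $r$ is bounded. At such a point $x$, the centers at distance larger than $R$ from $x$ contribute $O(R^{3-n})+o_k(1)$ to $\delta^{-a}W$, to $\cV$, and to their gradients.

For the remaining centers, the measure $\delta^{-a}\mathbf 1_{B_i}U_i^p$ has mass $Q_i+o(1)$ and concentrates at $\xi_i$. Its density is $O(\delta^2)$ outside $B_{1/20}(\xi_i)$. Let $k\to\infty$ along any sequence of such points $x$. If $x$ goes away from both ends, then it goes away from $\partial\Omega_k$, and $G_k$ tends to $\Gamma$. If $x$ stays at bounded distance from $kP_\pm$, then $G_k$ tends to $\Gamma(x-y)+\Gamma(x-y^*)$, where $y^*$ is the reflection of $y$ across the tangent plane at $kP_\pm$. Both limits hold locally in $C^1$ off the diagonal. The tangent plane makes an angle at most $\theta$ with the plane used to define the reflected chain. This proves \eqref{W3}.
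\end{proof}

\section{The model chain}\label{sB}

\begin{proof}[Proof of Lemma \ref{model}]
Let $t_{i,d}$ and $\tau_{i,d}$ be the averages of $t_h$ and $\tau_h$ over $i\le h<i+d$. Then $\xi_{i+d}-\xi_i=Ld\,(1+t_{i,d},\tau_{i,d})$. The $(i,d)$ term of the double sum in \eqref{Psi} is therefore
\[
d^{2-n}\exp\Big(\sigma_i+\sigma_{i+d}-a\log\big((1+t_{i,d})^2+|\tau_{i,d}|^2\big)\Big).
\]
Expand it at $z=0$. The linear part of $\Psi$ vanishes, by the definition of $\zeta$ and because $\sum_it_i=0$. The Hessian is $\cH^+(\tau)-\cH^-(\sigma,t)$, where
\begin{align*}
\cH^+(\tau)&:=\frac12\sum_{i=1}^{2k}\sum_{d\ge1}d^{2-n}(n-2)|\tau_{i,d}|^2,\\
\cH^-(\sigma,t)&:=\frac12\sum_{i=1}^{2k}\sum_{d\geq1}d^{2-n}\Big[\big(\sigma_i+\sigma_{i+d}-(n-2)t_{i,d}\big)^2+(n-2)t_{i,d}^2\Big].
\end{align*}
Define $\cH:=\cH^++\cH^-$. The terms with $d=1,2$, together with the identity
\[
2\sigma_i=(\sigma_i+\sigma_{i+1})+(\sigma_i+\sigma_{i+2})-(\sigma_{i+1}+\sigma_{i+2}),
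\]
show that $\cH(z,z)\geq c|z|_2^2$. The same bound holds for the corresponding form on $\ell^2(\Z)$.

That form is given by a convolution operator $\mathsf H$. Its matrix-valued kernel is summable, because $\sum_dd^{2-n}<\infty$, and its symbol is uniformly positive definite. By Wiener's lemma, $\mathsf H^{-1}$ also has a summable kernel. So $\mathsf H^{-1}$ is bounded on periodic sequences in the norm $|\cdot|_\infty$, uniformly in the period. It commutes with the reflection in \eqref{Z}.

Let $y$ be as in (1). By the Hahn--Banach theorem and symmetrization, there is a symmetric sequence $g$ with $|g|_\infty\le C$ such that $\cH(y,\dot z)=\langle g,\dot z\rangle$ on $\cZ$. The two sums in \eqref{Z} can be written as $\langle e_l,z\rangle=0$ for $l=1,\dots,n$. Here $e_1$ has $t\equiv1$ and no other component. For $l\geq2$, $e_l$ has one component of $\tau$ equal to $\operatorname{sgn}i$ for $0<|i|<k$, and all its other entries in the period are zero. Thus
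\[
y=\mathsf H^{-1}\Big(g-\sum_l\nu_le_l\Big),\qquad\nu_l=\frac{\langle\mathsf H^{-1}g,e_l\rangle}{\langle\mathsf H^{-1}e_l,e_l\rangle},
\]
since the $e_l$ lie in different diagonal blocks of $\mathsf H$. The numerator is at most $Ck$ in absolute value and the denominator is at least $ck$. This proves (1).

Finally, Taylor's formula applied to each term gives
\[
\big|D\Psi(z)[\dot z]-\cH\big((-\sigma,-t,\tau),\dot z\big)\big|\le C|z|_\infty^2|\dot z|_1,
\]
because averaging does not increase $|\cdot|_1$ or $|\cdot|_\infty$. So (2) follows from (1).
\end{proof}

\end{document}
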